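\documentclass[prd,reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Trap}{\mathcal{T}}

\begin{document}

\title{Quantum Breaking of Degenerate Vacuum Bubbles:\\
\textit{A Coupling-Independent Imprint in Gravitational Waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dvali and Komisel have argued that the entanglement of symmetry-breaking vacuum bubbles affects the gravitational waves from their mergers.
They evaluate the wave on a superposition of classical mergers.
Such a superposition has the same statistics as classical bubbles with random orientations.
We follow $O(N)$ bubbles beyond this approximation and find an effect that those bubbles cannot imitate.
The orientation diffuses independently in distant parts of an expanding bubble, which fixes its quantum break time.
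At weak coupling the diffusion is slow, but the bubbles are exponentially far apart, and the coupling cancels.
At the merger, the correlation of the wall with its initial orientation is $\exp[-(N-1)\kappa/32]$.
Here $\kappa$ is a ratio of two integrals over the bounce, and it exceeds one for every potential.
As a result, the stress tensor just after a single collision differs from that of every classical collision.
Classical mergers restore the false vacuum with some probability $p$, and this doubles the initial gravitational wave.
For quantum bubbles the mean trapped fraction is at most $p\exp[-(1-p)(N-1)\kappa/48]$.
Up to a correction of this size, all mergers produce one explicit waveform.
The results hold for vacuum tunneling at fixed $N\geq2$, to leading order in the coupling.
\end{abstract}

\maketitle

\section{Introduction}

Colliding vacuum bubbles are a source of gravitational waves~\cite{KTW}.
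When the transition breaks a continuous symmetry, each bubble is usually given one random orientation on the vacuum manifold, which it keeps until it collides.
The outcome of a collision then depends on the angle $\theta$ between two orientations.
This is how the problem is treated both in simulations and in analytic work~\cite{JKT,LV,Strumia}.

Dvali and Komisel~\cite{DK} pointed out that a bubble born from an $O(N)$-symmetric vacuum must be a singlet, that is, an entangled superposition of all orientations.
They let each member of the superposition evolve classically, dropped the off-diagonal matrix elements, and obtained the wave
\begin{equation}\label{DKwave}
\langle h_{ab}\rangle=\int\dd\mu(\theta)\,h^{(\theta)}_{ab}\,.
\end{equation}
Here $\dd\mu\propto\sin^{N-2}\theta\,\dd\theta$ is the normalized invariant measure.
They concluded that the microstate degeneracy has a macroscopic effect on gravitational radiation.

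However, Eq.~\eqref{DKwave} is an expectation value.
Without off-diagonal elements, a detector records one of the waves $h^{(\theta)}_{ab}$ with probability $\dd\mu(\theta)$, just as it would for randomly oriented classical bubbles (compare~\cite{PG}).
An observable difference requires the individual classical trajectories to fail.
Ref.~\cite{DK} discussed this \textit{quantum breaking}~\cite{Scrambling} qualitatively and left its time scale open.

In this paper we compute the quantum breaking, and show that it changes individual mergers by an amount that stays finite when the coupling goes to zero.
The argument has three stages.

{\it 1)} The orientation of an expanding bubble performs a branching Brownian motion on the vacuum manifold.
The diffusion constant is fixed by the bounce profile $\rho(r)$.

{\it 2)} The diffusion time accumulated before a typical merger is $\kappa/32$, where
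\begin{equation}\label{kappa}
\kappa\equiv\frac{\int_0^\infty\rho'^2\,r^3\,\dd r}{\int_0^\infty\rho^2\,r\,\dd r}>1\,.
\end{equation}
This number contains neither the coupling nor $\hbar$.
The stress tensor just after a single collision is a definite weighted average of the classical ones, Eq.~\eqref{single}.

{\it 3)} A fraction $p$ of classical mergers traps the false vacuum in a macroscopic region.
For quantum bubbles we bound the trapped energy by a fraction $q$ of the false-vacuum value, with $q<1$ in every merger and
\begin{equation}\label{main}
\langle q\rangle\leq p\,\exp\!\left[-\frac{(1-p)(N-1)\,\kappa}{48}\right].
\end{equation}
The gravitational wave differs by $O(q)$ from a fixed waveform $h^0_{ab}$.
In contrast, Eq.~\eqref{DKwave} starts out as $(1+p)\,h^0_{ab}$.

Several ingredients come from earlier work.
Garc\'ia-Bellido, Garriga and Montes~\cite{GGM} found the massless Goldstone mode of a $U(1)$ bubble and its normalization, in the context of open inflation.
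They noted that it makes the phase vary within one bubble.
The loss of Goldstone order in de Sitter space~\cite{Ratra,FV} and its stochastic description~\cite{SY,Kitamoto} are also known.
On the classical side we use false-vacuum trapping~\cite{HMS}, the free passage of fast walls~\cite{GHLY} and the trapping equation of~\cite{JKT}.
The waveform $h^0_{ab}$ is that of the bulk flow model~\cite{JT,Konstandin}.
Recently Strumia~\cite{Strumia} argued that classical evolution preserves the energy of the shells in non-trapping collisions, and that a broken global symmetry gives a mixture of trapping and non-trapping ones.
To our knowledge, the cancellation of the coupling, its universal lower bound and the consequences for mergers are new.

\section{Classical Mergers and Their Superposition}

\subsection{The Setup}

We consider $N\geq2$ real scalars with an $O(N)$-invariant potential
\begin{equation}
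V=\frac{m^4}{\alpha}\,\hat V\!\left(\frac{\sqrt\alpha\,|\phi|}{m}\right).
\end{equation}
Its only extrema are a false vacuum at $\phi=0$, a barrier, and true vacua at $|\phi|=v$.
We define $U\equiv V-V(v)\geq0$ and $\epsilon\equiv U(0)$.
The model of~\cite{DK},
\begin{equation}\label{model}
V=-\frac{M^2}{2}\phi^2+\frac{\alpha}{2f^2}\phi^2(\phi^2-f^2)^2\,,
\end{equation}
is an example, with $m^2=\alpha f^2$.

We work in the decoupling regime of~\cite{DK}, in which the bubbles nucleate by vacuum tunneling and expand without friction.
The bounce~\cite{Coleman} is $\phi=\rho(r)\,e$, with $e$ a unit vector.
It has radius $R_0$ and action $A_4\propto1/\alpha$.
As usual, we take it to have one negative mode and no zero modes beyond those required by symmetry.

The calculation rests on three standard approximations.

{\it (i)} A bubble is in the Lorentz-invariant state defined by analytic continuation of the bounce~\cite{GV,YTS}, integrated over orientations.

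{\it (ii)} We take $\alpha\to0$ at fixed $\hat V$ and $N$, and keep all orders in $\alpha\ln(mt)$.

{\it (iii)} After the walls have crossed, the field obeys the classical equation of motion. Gravity is linearized.

Item {\it (iii)} is also used in deriving Eq.~\eqref{DKwave}.
What we give up is the classical treatment of the expansion that precedes the collision.

Let the two bubbles nucleate at $t=0$ and $z=\mp b$, and define
\begin{equation}
L\equiv\ln(mb)\,,\qquad Y\equiv\sqrt{t^2-\bm x_\perp^2}\,.
\end{equation}
The walls meet on the hyperboloid $Y=b$, $z=0$, which we call the collision surface.
In the region where the bubbles overlap we set
\begin{equation}
Y=b+s\cosh\eta\,,\qquad z=s\sinh\eta\,.
\end{equation}
The metric becomes $-\dd s^2+s^2\dd\eta^2+Y^2\dd H_2^2$, where $H_2$ is the unit hyperbolic plane.
Thus $s$ is the proper time since the collision and $\eta$ is the rapidity along the axis.

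\subsection{Trapping of the False Vacuum}

Fast walls pass through each other, so that immediately after the crossing $\phi=v(e_1+e_2)$~\cite{GHLY}.
For $s\ll b$ the field then moves along this direction, and its component $\varphi$ obeys the trapping equation~\cite{JKT},
\begin{equation}\label{trap}
\varphi''+\frac{\varphi'}{s}+U'(\varphi)=0\,,\quad
\varphi(0)=2v\cos\frac\theta2\,,
\end{equation}
with $\varphi'(0)=0$.
The energy $\varphi'^2/2+U$ decreases.
It tends to $0$ or to $\epsilon$, except at borderline angles, which generically have measure zero.

Let $\Trap$ be the set of angles for which the field does not end in the true vacuum, and let $p\equiv\mu(\Trap)$.
For $\theta=\pi$ the field starts in the false vacuum, and for $\theta=2\pi/3$ it starts in the true one.
Both outcomes are stable, so that
\begin{equation}\label{p01}
0<p<1
\end{equation}
for every potential in our class.

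For example, take the model \eqref{model} with $M\ll m$.
The barrier is at $f/\sqrt3$, and the potential returns to the same height at $2f/\sqrt3$.
Hence the angles with $\cos\theta<-5/6$ trap, while those with $-5/6<\cos\theta<-1/3$ do not.
For $N=3$ this gives $1/12\leq p\leq3/4$.

\subsection{The Classical Waves}\label{sec:classical}

By the \textit{macroscopic limit} we mean $\alpha\to0$ with lengths measured in units of $b$ and energy densities in units of $\epsilon$.
The stress tensor
\begin{equation}
\Theta_{\mu\nu}=\partial_\mu\phi\cdot\partial_\nu\phi-g_{\mu\nu}\left[\tfrac12(\partial\phi)^2+U\right]
\end{equation}
is conserved and obeys the dominant energy condition.
Both properties survive the limit, in which the walls lie on light cones.

Consider the part $\Sigma^{\mu\nu}\delta(|\bm x|-t)$ concentrated on one cone, whose null generator is $k^\mu=(1,\bm n)$.
Its divergence contains an uncancelled $\delta'$ unless $\Sigma^{\mu\nu}k_\nu=0$.
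For any causal $l$, the vector $\Sigma^{\mu\nu}l_\nu$ is then causal and orthogonal to $k$, and therefore parallel to $k$.
It follows that
\begin{equation}\label{shell}
\Sigma^{\mu\nu}=\frac{E(t,\bm n)}{t^2}\,k^\mu k^\nu\,,
\end{equation}
where $E$ is the energy per solid angle.

If the shell separates two vacua, conservation gives $\partial_tE=t^2(U_{\rm ahead}-U_{\rm behind})$.
Before the collision, $E=\epsilon t^3/3$.
An element moving at an angle $\vartheta<\pi/2$ to the direction of the other bubble collides at $t_c=b/\cos\vartheta$.
Afterwards,
\begin{equation}\label{deficit}
E=\frac\epsilon3t^3-\nu\,\frac\epsilon3\,(t^3-t_c^3)\,.
\end{equation}
Here $\nu=1$ if the overlap holds the true vacuum, and $\nu=2$ if it holds the false one.
The second case lasts until the trapped region begins to shrink, which takes a time of order $b$~\cite{HMS,JKT}.

Vacuum energy and complete spheres have no transverse-traceless (TT) part.
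Only the last term of Eq.~\eqref{deficit} sources the wave.
Therefore $h^{(\theta)}_{ab}=\nu\,h^0_{ab}$, where
\begin{align}\label{h0}
&(\partial_t^2-\nabla^2)\,h^0_{ab}=-\frac{16\pi G\epsilon}{3t^2}\nonumber\\
&\quad\times\Big[\sum_{i=1,2}(t^3-t_c^3)_+\,n_an_b\,\delta(|\bm x-\bm x_i|-t)\Big]^{\rm TT}.
\end{align}
In each term, $\bm n$ and $t_c$ refer to the center $\bm x_i$, and the subscript $+$ restricts to the collided part of the shell.
We denote the full stress tensor with $\nu=1$ by $\Theta^0_{\mu\nu}$.
As usual, the source is switched off when other bubbles arrive~\cite{KTW}.

The superposition \eqref{DKwave} thus starts out with the mean amplitude $(1+p)h^0$ and the mean intensity $(1+3p)(h^0)^2$.
In each event the wave is either $h^0$ or $2h^0$.

\section{Quantum Breaking of an Expanding Bubble}

\subsection{Goldstone Modes on the Wall}

Outside the light cone of a bubble we write $t=r\sinh\chi$ and $|\bm x|=r\cosh\chi$.
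Each surface of constant $r$ is a three-dimensional de Sitter space with time $\chi$.
For $\phi=\rho(r)e(x)$, the action of the orientation is
\begin{equation}\label{action}
S=-\frac12\int\!\dd r\!\int_{{\rm dS}_3}\!\rho^2\left[r^3(\partial_re)^2+r\,(\nabla e)^2\right].
\end{equation}
Small fluctuations decompose into fields on the unit de Sitter space.
Their masses $m_3$ are given by
\begin{equation}
-(\rho^2r^3\psi')'=m_3^2\,\rho^2r\,\psi\,.
\end{equation}
This operator is non-negative, and its only zero mode is $\psi=1$~\cite{GGM}, with norm
\begin{equation}
F\equiv\int_0^\infty\rho^2\,r\,\dd r\;\propto\;\frac1\alpha\,.
\end{equation}
Near the origin $\psi\propto r^{-1\pm\sqrt{1-m_3^2}}$, so the continuum starts at $m_3^2=1$.
The zero mode is therefore separated from the rest by a gap that does not depend on $\alpha$.

The massive modes decay outside the de Sitter horizon and do not accumulate.
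The same holds for the fluctuations of $|\phi|$, except for the translational mode, which corrugates the wall.
That mode enters local quantities only through the extrinsic curvature, whose relative fluctuation stays of order $\sqrt\alpha$ at all times~\cite{GV}.
We measure distances from the actual position of the wall, and otherwise drop this mode at leading order.

What remains is a sigma model on ${\rm dS}_3$ with Lagrangian $-F(\nabla e)^2/2$.
In the flat slicing with conformal time $\zeta$, each component of a small fluctuation $\delta e$ has the Bunch--Davies modes
\begin{equation}
\delta e_k=\sqrt{\frac{\pi}{4F}}\,|\zeta|\,H^{(1)}_1(k|\zeta|)\,.
\end{equation}
Outside the horizon, $|\delta e_k|^2\to1/(\pi Fk^2)$.
The modes that cross the horizon during an interval $\Delta\chi=\Delta\ln k$ add the variance
\begin{equation}\label{D}
\int\!\frac{\dd^2k}{(2\pi)^2}\,\frac1{\pi Fk^2}=2D\,\Delta\chi\,,\qquad D\equiv\frac1{4\pi^2F}\,.
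\end{equation}

\subsection{Diffusion on the Vacuum Manifold}

The linear theory fails at $D\chi\sim1$.
The leading powers of $D\chi$ are summed by the stochastic method~\cite{SY}, which was extended to sigma models in~\cite{Kitamoto}.
In the present case the symmetry fixes the outcome.

Follow one direction $\bm n$ on the wall in steps $1\ll\Delta\chi\ll1/D$.
The gradients of the modes that left the horizon earlier redshift exponentially.
Within a horizon these modes amount to a global $O(N)$ rotation, which we can undo.
The new modes are then in the Bunch--Davies state, and Eq.~\eqref{D} applies with relative corrections $O(D\Delta\chi)$ and $O(1/\Delta\chi)$.
The unbroken $O(N-1)$ forbids a drift.
Each step is thus an independent, isotropic displacement with variance $2D\Delta\chi$ per component.

The limit of this random walk is a Brownian motion $B_{\bm n}(\chi)$ on $S^{N-1}$, whose distribution obeys
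\begin{equation}\label{heat}
\partial_\chi P=D\,\Delta_S P\,.
\end{equation}
Here $\Delta_S$ is the Laplacian on the sphere, with eigenvalues $-\ell(\ell+N-2)$.
Two directions at a small angle $\vartheta$ share a horizon until $\chi\simeq\ln(1/\vartheta)$.
Their paths coincide up to that time and continue independently afterwards.
Non-perturbative events, such as the nucleation of a defect on the wall, have probability $\ee^{-O(1/\alpha)}$ per horizon and miss almost all paths of length $O(1/\alpha)$.

All paths start from a common orientation $e^0$.
In the singlet state, $e^0$ is uniformly distributed.
The $\ell=1$ component of Eq.~\eqref{heat} gives
\begin{equation}\label{decay}
\langle e_{\rm wall}(t)\cdot e^0\rangle=\ee^{-(N-1)D\chi}\simeq\left(\frac{t}{R_0}\right)^{-(N-1)D}.
\end{equation}
For a classical bubble, or a superposition of classical bubbles, this quantity equals one.
The quantum break time is therefore
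\begin{equation}\label{tQ}
\ln\frac{t_Q}{R_0}=\frac{4\pi^2F}{N-1}\,.
\end{equation}
For a thin wall $F=v^2R_0^2/2$.
The right-hand side is then $2\pi S_{\rm max}/(N-1)$, where $S_{\rm max}=\pi R_0^2v^2$ is the area-law entropy bound of~\cite{Saturon}.

\subsection{The Bubble Interior}

The merger also probes the field behind the wall.
There we write $t=\tau\cosh\chi$ and $|\bm x|=\tau\sinh\chi$, so that the surfaces of constant $\tau$ are hyperbolic spaces $H_3$.
We now show that, to leading order,
\begin{equation}\label{frozen}
e(\tau,\chi,\bm n)=B_{\bm n}(\chi)
\end{equation}
as long as $\xi\equiv\ln(m\tau)$ is at most of order $1/\alpha$.

First take $m\tau$ of order one.
The interior point and the wall point with the same $(\chi,\bm n)$ are obtained by a common boost from two points near the nucleation center.
By Lorentz invariance, their orientations differ by $O(\sqrt\alpha)$ for all $\chi$.

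Next, $|\phi|$ settles to $v$, with oscillations that decay as $\tau^{-3/2}$.
Further quantum corrections to the Goldstone dynamics are suppressed by $1/(v\tau)^2$.
The orientation then obeys
\begin{equation}\label{wavemap}
\nabla_\xi\partial_\xi e+2\partial_\xi e-\nabla^i\partial_ie=0\,.
\end{equation}
The index $i$ refers to $H_3$, and $\nabla$ is projected on the tangent space of the sphere.
In the linear theory the massless mode is constant in $\tau$, while the others decay as $\tau^{-1\pm\sqrt{1-m_3^2}}$.
Terms quadratic in $\delta e$ are forbidden by $O(N-1)$.
Hence, at a time $\xi\sim\ln(1/\alpha)$, when perturbation theory is still valid, the velocity $\omega\equiv\partial_\xi e$ has dropped to $O(\alpha^{3/2})$, up to logarithms.

It remains to exclude a later growth of $\omega$.
Differentiating Eq.~\eqref{wavemap} gives
\begin{equation}
(\nabla_\xi^2+2\nabla_\xi-\nabla^i\nabla_i)\,\omega=(\partial_ie)^2\omega-(\omega\cdot\partial^ie)\,\partial_ie\,.
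\end{equation}
Define $\mathcal N\equiv\langle|\nabla_\xi\omega+\omega|^2+|\omega|^2+|\nabla_i\omega|^2\rangle$.
Divergences on $H_3$ have zero mean, because $H_3$ has no invariant vector field.
We obtain
\begin{equation}
\partial_\xi\mathcal N=-2\big\langle|\nabla_\xi\omega|^2+|\nabla_i\omega|^2\big\rangle+O(\alpha)\,\mathcal N\,.
\end{equation}
The last term collects the curvature terms.
Each of them carries two extra derivatives of $e$, and hence one power of $\alpha$.
Over an interval $\xi=O(1/\alpha)$, the norm $\mathcal N$ grows at most by a finite factor.
The total displacement $\int\omega\,\dd\xi$ is $O(\sqrt\alpha)$, up to logarithms, which gives Eq.~\eqref{frozen}.

Thus the interior keeps a record of the random walk of the wall.
Deeper layers store earlier parts of the path.

\section{A Macroscopic Effect at Weak Coupling}

\subsection{Cancellation of the Coupling}

Since $D\propto\alpha$, one might expect the diffusion to be irrelevant at weak coupling.
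However, the same coupling controls how long a bubble expands.

The nucleation rate per volume is $\Gamma\sim m^4\ee^{-A_4}$.
At fixed $N$ the prefactor, including the enhancement from the degeneracy, is a power of $\alpha$~\cite{KLW}.
Typical colliding bubbles are a distance $b\sim\Gamma^{-1/4}$ apart.
Therefore
\begin{equation}
L=\tfrac14A_4+O(\ln\alpha)\,.
\end{equation}
The action of the bounce is stationary under dilatations, which implies
\begin{equation}
A_4=\frac14\int\dd^4x\,(\partial\rho)^2=\frac{\pi^2}2\int_0^\infty\rho'^2r^3\,\dd r\,.
\end{equation}
Combining these relations with Eq.~\eqref{D}, we find
\begin{equation}\label{DL}
\lim_{\alpha\to0}DL=\frac{\kappa}{32}\,,
\end{equation}
with $\kappa$ defined in Eq.~\eqref{kappa}.
The normalization of $\rho$, which carries all the dependence on $\alpha$, has dropped out.

No choice of the potential can make $\kappa$ small.
An integration by parts gives
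\begin{equation}
0<\int_0^\infty\!(r\rho'+\rho)^2\,r\,\dd r=\int_0^\infty\!\rho'^2r^3\,\dd r-F\,,
\end{equation}
which is Hardy's inequality in four dimensions.
Thus $\kappa>1$.
For comparison, the scale-invariant profile $\rho\propto1/(r^2+R_0^2)$ has $\kappa=4/3$.

For a thin wall of tension $\sigma$ one has $\kappa=2\sigma R_0/v^2$.
In the model \eqref{model}, $\sigma=\int_0^f\sqrt{2V}\,\dd\rho=mf^2/4$, $\epsilon=M^2f^2/2$ and $R_0=3\sigma/\epsilon$.
This gives
\begin{equation}\label{thin}
\kappa\simeq\frac{mR_0}{2}=\frac{3m^2}{4M^2}\gg1\,.
\end{equation}

At the merger, the correlation \eqref{decay} equals $\exp[-(N-1)\kappa/32]$.
Equivalently,
\begin{equation}
\frac{\ln(t_Q/R_0)}{\ln(b/R_0)}=\frac{32}{(N-1)\kappa}\,.
\end{equation}
For $N\geq33$, the bubbles pass their quantum break time before they merge, for any potential and however weak the coupling.
For sufficiently thin walls this happens for every $N\geq2$.

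\subsection{The Stress Tensor of a Single Collision}

Consider a point of the overlap region with $ms$ fixed and $|\eta|\leq L/3$.
Its proper distances from the two nucleation events are given by $\tau_{1,2}^2=s^2+2bs\,\ee^{\mp\eta}$.
Since $\cosh\chi_i=t/\tau_i$, we have
\begin{equation}\label{chis}
\chi_{1,2}=\tfrac12(L\pm\eta)+O(1)\,.
\end{equation}
Both $m\tau_i$ are large, so the incoming fields have modulus $v$.
Their orientations vary across the axis only over distances $b\,\ee^{-\chi_i}\gg1/m$.
Along the axis they change by $O(\sqrt\alpha)$ per $\ee$-fold of depth behind the wall.

For $\alpha\to0$, the incoming fields are therefore constant on all but a vanishing fraction of the part of the overlap that lies in the past of our point.
Locally the collision is described by Eq.~\eqref{trap}, with the angle
\begin{equation}\label{theta}
\cos\theta(\eta,y)=B^{(1)}_{\bm n_1}\!\Big(\frac{L+\eta}2\Big)\cdot B^{(2)}_{\bm n_2}\!\Big(\frac{L-\eta}2\Big)\,.
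\end{equation}
Here $y$ is a point of the collision surface, and $\bm n_i$ are its directions as seen from the two centers.

Let $\theta_0$ be the angle between the initial orientations of the two bubbles.
On functions of the angle, the Laplacians of both spheres act as $\Delta_S=\partial_\theta^2+(N-2)\cot\theta\,\partial_\theta$.
The two diffusion times therefore add, and their sum is $D(\chi_1+\chi_2)=\kappa/32$ for every $\eta$.

Two macroscopically separated points $y$ belong to paths that split at $\chi=O(1)$, before any appreciable diffusion.
For given initial orientations, their angles are independent.
Hence the average of a local observable over any macroscopic piece of the collision surface has vanishing variance.
Denoting this average by a bar, we find that in a \textit{single} merger
\begin{equation}\label{single}
\overline{\Theta}_{\mu\nu}(s)=\Big[\ee^{\kappa\Delta_S/32}\,\Theta^{(\theta)}_{\mu\nu}(s)\Big]_{\theta=\theta_0}\,.
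\end{equation}
Here $\Theta^{(\theta)}_{\mu\nu}$ is the classical stress tensor that follows from Eq.~\eqref{trap}, in the local frame.

The mean of Eq.~\eqref{single} over $\theta_0$ is the average proposed in~\cite{DK}.
Its standard deviation from event to event is at most $\exp[-(N-1)\kappa/32]$ times the classical one, because $N-1$ is the gap of $-\Delta_S$.
For $(N-1)\kappa\gg32$, that average is thus realized in every event at this early stage.

In particular, for large $ms$ the averaged energy density tends to $\epsilon\,p_\kappa(\theta_0)$, where
\begin{equation}\label{pk}
p_\kappa\equiv\ee^{\kappa\Delta_S/32}\,\Pi
\end{equation}
and $\Pi(\theta)$ is the indicator function of $\Trap$.
The heat kernel is strictly positive, so Eq.~\eqref{p01} gives $0<p_\kappa<1$ for all $\theta_0$.
No classical collision has a limiting energy density between $0$ and $\epsilon$.

\section{Imprints in Gravitational Waves}

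The gravitational wave is generated at $s\sim b$.
By then, patches with different angles have interacted, and Eq.~\eqref{single} no longer applies.
We control this stage by energy inequalities that hold for every solution of the field equation, with no symmetry assumed.

\subsection{Two Energy Inequalities}

Introduce the $O(N)$ vectors
\begin{equation}
a\equiv\partial_s\phi\,,\qquad c\equiv\frac{\partial_\eta\phi}s\,,\qquad g\equiv\frac{\nabla\phi}Y\,,
\end{equation}
where $\nabla$ now acts on $H_2$.
Define also
\begin{equation}
\En\equiv\tfrac12(a^2+c^2+g^2)+U\,,\qquad j\equiv a\cdot c\,,
\end{equation}
and $\lambda\equiv2s\cosh\eta/Y$, which satisfies $0\leq\lambda<2$.
The field equation reads
\begin{align}
s\partial_sa={}&-(1+\lambda)a+\partial_\eta c+\lambda c\tanh\eta\nonumber\\
&+\frac sY\nabla\cdot g-s\,\partial_\phi U\,.
\end{align}
The definitions imply $s\partial_sc=\partial_\eta a-c$, as well as $s\partial_sg=(s/Y)\nabla a-\lambda g/2$ and $\partial_\eta g=(s/Y)\nabla c-\lambda g\tanh\eta/2$.
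Together, these give
\begin{align}
s\partial_s\En={}&\partial_\eta j-a^2-c^2+\frac sY\nabla\cdot(a\cdot g)\nonumber\\
&-\lambda\left(a^2-j\tanh\eta+\tfrac12g^2\right),\label{energy}\\
s\partial_sj={}&\partial_\eta(a^2+c^2-\En)-2j+\frac sY\nabla\cdot(c\cdot g)\nonumber\\
&-\lambda\left[j-\left(c^2-\tfrac12g^2\right)\tanh\eta\right].\label{momentum}
\end{align}

\subsubsection{A Fixed Window}

Take a weight $w(\eta)>0$ with $|w'|\leq w$, and a final time $t_f$ equal to a fixed multiple of $b$.
We define
\begin{equation}
W(s)\equiv\frac1{\mathcal A}\int_{t\leq t_f}\dd\eta\,\dd H_2\;w\,\En\,,
\end{equation}
where $\mathcal A$ is the $H_2$-area of the part of the collision surface with $t\leq t_f$.
By the dominant energy condition, energy can only leave through the boundary $t=t_f$.
Equation \eqref{energy} then gives
\begin{align}\label{mono}
s\frac{\dd W}{\dd s}\leq-\frac1{\mathcal A}\int w\Big[&(1+\lambda)a^2+c^2+\frac\lambda2g^2\nonumber\\
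&+\Big(\frac{w'}w-\lambda\tanh\eta\Big)a\cdot c\Big]\leq0\,.
\end{align}
The last step holds because the coefficient of $a\cdot c$ is at most $1+\lambda<2\sqrt{1+\lambda}$ in absolute value.

We choose the normalized weight $w=\frac14\ee^{-|\eta|/2}$.
For $1/m\ll s\ll b$, a classical merger has $W=\epsilon$ if it traps and $W=0$ if it does not.

The tails of this window are harmless.
At small fixed $ms$ the field is the sum of the incoming ones, and $\En=O(v^2/s^2)$ at all rapidities with $t\leq t_f$.
Applying Eq.~\eqref{mono} to the wider weight $\ee^{-|\eta|/4}$ shows that the region $|\eta|>\eta_*$ contributes $O(\ee^{-\eta_*/4})$ to $W/\epsilon$ at all later times, uniformly in $\alpha$.
The same holds for a window centered at any other rapidity.

\subsubsection{A Moving Window}

Now consider a region in which $\lambda$ is negligible.
Let the window move with a constant velocity $|\beta|<1$ in the variable $\ln s$,
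\begin{equation}
W_\beta(s)\equiv\!\int\!\dd\eta\,\dd H_2\;w\Big(\eta-\eta_0-\beta\ln\frac s{s_0}\Big)(\En+\beta j)\,.
\end{equation}
We insert Eqs.~\eqref{energy} and \eqref{momentum} and integrate by parts.
The terms proportional to $\En$ cancel.
Apart from the flux through the boundary, we are left with
\begin{equation}\label{moving}
s\frac{\dd W_\beta}{\dd s}=-\sum_\pm\frac{1\pm\beta}4\!\int\!\left[2w\pm(1\pm\beta)w'\right](a\pm c)^2\,,
\end{equation}
which is non-positive.

The density $\En+\beta j$ is the energy associated with the timelike vector $\partial_s+\beta s^{-1}\partial_\eta$.
Its flux through any spacelike or null future boundary is therefore outgoing, and $W_\beta$ decreases within any domain of dependence.
Moreover, $\En+\beta j\geq(1-|\beta|)\En$.

Consequently, if the window is empty at one rapidity, it stays empty when it is carried to another.
The physical reason is that trapped vacuum is under tension along the axis, and retracts once it is cut.

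\subsection{Loss of the Trapped Vacuum}

By Eq.~\eqref{theta}, the angle at a given point $y$ wanders as a function of the rapidity.
If it leaves $\Trap$, the trapped region is cut there.
We now turn this observation into a bound.

Fix numbers $0<x_0<x_1<x_2<1/3$ and an even integer $n$.
Let $\eta_0,\dots,\eta_n$ be equally spaced rapidities from $-x_0L$ to $x_0L$.
We use two times,
\begin{equation}
s_0\,,\qquad s_1\equiv\ee^{x_1L}/m\,,
\end{equation}
where $ms_0$ is held fixed as $\alpha\to0$ and is taken large afterwards.

Divide the collision surface into cells of side $\ee^{L/3}/m$.
At each $\eta_k$ the angle is constant across a cell, since $b\,\ee^{-\chi_i}\gtrsim\ee^{(1-x_0)L/2}/m$ is much larger than the side.
Follow each cell in the region $Y-b\leq\ee^{x_2L}/m$, where $\lambda$ is exponentially small in $L$.
Light crosses only a vanishing fraction of the cell in this time.
After a negligible enlargement of the initial cell, this region lies in its domain of dependence.

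There are two cases.

{\it a)} Suppose that $\theta(\eta_k)\notin\Trap$ for some $k$.
At $s_0$, the energy density in the window centered at $\eta_k$ is then $o(\epsilon)$.
We move this window with
\begin{equation}
\beta=-\frac{\eta_k}{\ln(s_1/s_0)}\,,\qquad|\beta|\leq\frac{x_0}{x_1}+o(1)<1\,.
\end{equation}
It arrives at $\eta=0$ at the time $s_1$.
By Eq.~\eqref{moving}, the cell contributes $o(\epsilon)$ per unit area to $W(s_1)$.

{\it b)} Otherwise we keep the window at $\eta=0$, and the cell contributes at most $\epsilon+o(\epsilon)$ per unit area.

By the independence used for Eq.~\eqref{single}, the fraction of cells of type {\it b)} is the probability that all $\theta(\eta_k)$ lie in $\Trap$, given $\theta_0$.
Let $q(\theta_0)$ be the infimum of this probability over $n$ and $x_0$.
Then $W(s_1)\leq q\epsilon$ up to an arbitrarily small error, and Eq.~\eqref{mono} carries the bound to all later times.
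In the macroscopic limit,
\begin{equation}\label{Wbound}
W(s)\leq q(\theta_0)\,\epsilon\qquad\text{for all }s/b>0\,.
\end{equation}
The list of rapidities contains $\eta=0$, so that $q\leq p_\kappa<1$.
The classical outcome $W=\epsilon$ therefore occurs in no merger at all.

We next average over the initial orientations.
The two Brownian motions in Eq.~\eqref{theta} are then stationary, and a stationary Brownian motion on a sphere is invariant under time reversal.
Each of them advances by $\dd\eta/2$ when the rapidity changes by $\dd\eta$.
Hence $\theta(\eta)$ is a stationary diffusion with generator $D\Delta_S$.
With $\delta\equiv2x_0DL/n$, we have
\begin{equation}
\langle q\rangle\leq\langle1|\,\Pi\,\big(\Pi\,\ee^{\delta\Delta_S}\,\Pi\big)^n\,\Pi\,|1\rangle\,,
\end{equation}
where the scalar product is that of $L^2(\dd\mu)$.

The gap of the Laplacian gives the operator inequality
\begin{equation}
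\ee^{\delta\Delta_S}\leq\ee^{-(N-1)\delta}+\big(1-\ee^{-(N-1)\delta}\big)|1\rangle\langle1|\,.
\end{equation}
Since $\langle1|\Pi|1\rangle=p$, it follows that
\begin{equation}
\langle q\rangle\leq p\left[p+(1-p)\,\ee^{-(N-1)\delta}\right]^n.
\end{equation}
We now let $n\to\infty$ and $x_0\to1/3$.
By Eq.~\eqref{DL}, $n\delta\to\kappa/48$, and we obtain Eq.~\eqref{main}.

\subsection{The Wave}

It remains to convert Eq.~\eqref{Wbound} into a statement about radiation.
A smooth average of $h_{ab}$ over scales of order $b$ is proportional to $\int f_{\mu\nu}\Theta^{\mu\nu}\dd^4x$.
Here $f_{\mu\nu}$ is a smooth function of $x/b$ that vanishes for $t\geq t_f$.
It includes the Green function, the TT projection and any smooth switching-off of the source.

In the macroscopic limit, the difference $\Theta-\Theta^0$ is conserved and vanishes outside the closed overlap region.
It consists of shell terms of the form \eqref{shell} on the two cones, and of the stress tensor inside the overlap.
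Because it is conserved, we may replace $f$ by
\begin{equation}
\tilde f_{\mu\nu}=f_{\mu\nu}-\partial_\mu X_\nu-\partial_\nu X_\mu\,.
\end{equation}
On each cone we solve $2k\cdot\partial\,(k\cdot X)=f_{\mu\nu}k^\mu k^\nu$ backwards from $t_f$.
The two cones fix different components of $X$, so a smooth $X$ exists.
Then $\tilde f_{\mu\nu}k^\mu k^\nu=0$ on both cones, and the shell terms drop out.

Inside the overlap we use $x^\pm\equiv s\,\ee^{\pm\eta}$, which are at most $2t_f$.
The component $\Theta_{--}=\ee^{2\eta}(a-c)^2/4\leq\ee^{2\eta}\En$ multiplies $\tilde f_{++}$.
The latter vanishes at $x^-=0$, and is therefore $O(x^-/b)$.
Their product is $O(\En\,x^+/b)=O(\En)$.
The same applies to $\Theta_{++}$.
The components with one null and one transverse index are $O(\ee^{|\eta|}\En)$, and the rest are $O(\En)$.

Finally, $\ee^{|\eta|}\leq4w\,(2t_f/s)^{3/2}$, and the volume element is $sY^2\dd s\,\dd\eta\,\dd H_2$.
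We obtain
\begin{align}\label{GW}
\left|\int f_{\mu\nu}(\Theta-\Theta^0)^{\mu\nu}\dd^4x\right|
&\leq C\,b^{7/2}\!\int_0^{t_f}\!\frac{\dd s}{\sqrt s}\,W(s)\nonumber\\
&\leq C'\,q(\theta_0)\,\epsilon\,b^4\,.
\end{align}
The constants depend on $f_{\mu\nu}$ and $t_f/b$, but not on $N$ or on the potential.
The corresponding integral of $\Theta^0$ is of order $\epsilon b^4$.
Thus, in every merger,
\begin{equation}\label{result}
h_{ab}=h^0_{ab}+O(q)
\end{equation}
in units of the typical amplitude, with $q$ bounded by Eq.~\eqref{main}.

\section{Comparing Quantum Mergers with Superposed Classical Ones}

The two descriptions are compared in Table~\ref{tab}.
All differences between its columns persist for $\alpha\to0$.

\begin{table}[b]
\caption{Predictions of the superposition of classical mergers and of the quantum evolution. The last three rows refer to a single merger.}
\label{tab}
\begin{ruledtabular}
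\begin{tabular}{lcc}
 & Superposition & Quantum\\ \hline
$\langle e_{\rm wall}\cdot e^0\rangle$ at merger & $1$ & $\ee^{-(N-1)\kappa/32}$\\
Early energy density & $0$ or $\epsilon$ & $p_\kappa\,\epsilon$\\
Macroscopic $W$ & $0$ or $\epsilon$ & $\leq q\,\epsilon$\\
Initial wave & $h^0$ or $2h^0$ & $h^0+O(q)$
\end{tabular}
\end{ruledtabular}
\end{table}

The contrast is sharpest for thin walls.
In the model \eqref{model} with $M\ll m$, the probability $p$ stays away from $0$ and $1$.
Equations \eqref{main} and \eqref{thin} then give, to leading order in the exponent,
\begin{equation}
\langle q\rangle\leq p\,\exp\!\left[-\frac{(1-p)(N-1)\,m^2}{64\,M^2}\right].
\end{equation}
For $N=3$, the magnitude of the exponent is at least $m^2/(128M^2)$.
The wave becomes the same in all events.
Its initial amplitude is smaller than Eq.~\eqref{DKwave} by the factor $1+p$, and its mean intensity is smaller than that of the superposition by the factor $1+3p$.

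This supports the central claim of~\cite{DK}, that the degeneracy has a macroscopic quantum effect on mergers.
The effect is present in individual events, and classical bubbles with random uniform orientations do not reproduce it.

The form of the effect is not the one proposed there.
The average over classical mergers describes only the first moments after the collision.
The limiting wave $h^0$ is also produced by a classical merger that does not trap.
The quantum signature in the radiation is the absence of the trapping mergers.

\section{Conclusions and Outlook}

An expanding bubble that breaks a continuous symmetry does not keep a single orientation.
We have determined its quantum break time, Eq.~\eqref{tQ}.
The logarithm of this time and the logarithm of the merger time both scale as $1/\alpha$.
Their ratio is $32/[(N-1)\kappa]$, with $\kappa>1$.
Weak coupling therefore does not justify treating such bubbles classically.

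We have followed the consequences through the merger.
The stress tensor of a single collision is given by Eq.~\eqref{single}.
The trapped energy obeys Eqs.~\eqref{Wbound} and \eqref{main}, and the gravitational wave obeys Eq.~\eqref{result}.

The analysis has limits.
The diffusion is derived at leading logarithmic order, while the energy inequalities are properties of the classical field equation.
We have held $N$ fixed, so the saturation regime $N\sim1/\alpha$ is not covered.
The mechanism is absent for a discrete symmetry.
We have not treated plasma friction or collisions of more than two bubbles.

In addition, the bound \eqref{main} is weak when $(1-p)(N-1)\kappa$ is small compared to $48$.
This case is relevant for cosmology.
At finite Planck mass the transition completes only if $A_4$ is at most a few hundred, and in the model \eqref{model} a thin wall has $A_4\simeq\pi^2\kappa^3/\alpha$, so that $\kappa$ is moderate.
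Our bound uses only the retraction of the trapped region along the axis.
We expect the sideways growth of the true-vacuum patches to remove the remainder, so that $h=h^0$ for all $\kappa$.
We have not shown this unconditionally.
The Appendix derives it from one additional assumption.

\section*{Appendix}

Assume that $|\phi|/v$ stays bounded, and that in the macroscopic limit the contribution of $g^2$ to $W$ tends to zero for $s/b\to0$.
This means that the debris of the collision does not freeze into a static pattern with finite gradient energy density.
We show that $W$ then vanishes at macroscopic times for every $\kappa$.

The quadratic form in Eq.~\eqref{mono} is strictly positive in $a$ and $c$.
Hence the weighted mean of $a^2+c^2$ has a finite integral over $\ln s$.
There is thus a sequence of intervals $[s,2s]$, with $s/b\to0$, on which this mean is $o(\epsilon)$.
By assumption, the same holds for $g^2$.

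On such an interval, consider boxes with a large fixed range of $\eta$ and a transverse size equal to a still larger fixed multiple of $s$.
In all but a vanishing fraction of them, the mean of $a^2+c^2+g^2$ is $o(\epsilon)$.
Three statements hold in each of these boxes.

First, $\phi$ is nearly constant on most cells of size $1/m$.
Averaging the field equation over such a cell gives $\partial_\phi U\simeq0$.
On most of the box, $U$ is therefore close to $0$, to $\epsilon$, or to the barrier height, which exceeds $\epsilon$.

Second, conservation reads $\partial_\mu U=\partial^\nu K_{\mu\nu}$, where $K_{\mu\nu}$ is quadratic in $\partial\phi$ and is small in the mean.
Taking the Euclidean divergence, we find that on a ball $U$ is the sum of a harmonic function and of second derivatives of the inverse Laplacian acting on $K$.
By the Calder\'on--Zygmund theorem, these operators map $L^1$ boundedly into weak $L^1$~\cite{Stein}.
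The second term is therefore small outside a set of small volume.
The gradient of the harmonic term is small as a distribution, and hence pointwise on a smaller ball.
Thus $U$ is close to a single constant on most of the box.

Third, apply Eq.~\eqref{mono} to the causal past of the box.
By Eq.~\eqref{pk}, the weighted mean of $U$ in the box exceeds $p_\kappa\epsilon$ by an arbitrarily small amount at most, and so is less than $\epsilon$.

The constant must then be zero.
Since $U/\epsilon$ is bounded, $W=o(\epsilon)$ on these intervals.
By Eq.~\eqref{mono}, the same holds at all later times, and Eq.~\eqref{GW} gives $h_{ab}=h^0_{ab}$.

\end{document}
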